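# Golden-rule lifetime of the many-body localization regime in a cavity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations of up to 100 sites indicate that a disordered spin chain with cavity induced all-to-all interactions remembers its initial state for a few hundred tunneling times. We prove that this memory exists for every system size $L$ and bound its lifetime from below. For strong disorder $W$, cavity coupling $U$ and any $0<\eta\le1$, the imbalance of the Heisenberg chain stays close to one at times short compared with both $LW^{5-\eta}/U^2$ and $\exp(\eta\ln^2W/20)$. At fixed strong disorder the lifetime is at least of order $L/\ln^2L$ when the cavity is the only interaction. In that case we also prove that the rate $U^2/(LW^5)$ is attained. If the short-range chain is assumed to have l-bits of small localization length $\xi$, the lifetime is at least $L^{1-C\xi}$.

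## I. Introduction

Many-body localization (MBL) was proposed as a way for interacting disordered systems to avoid thermalization [1]. Doubts about the thermodynamic limit led to a distinction between an MBL phase and an MBL regime, which lasts for long but finite times [2]. For several short-range chains the phase has been established under an assumption on level statistics [3–5]. Without that assumption, memory is known to last for times superpolynomial in the disorder strength [6,7].

These results do not cover infinite-range interactions. Such interactions couple distant resonances and are expected to favor delocalization [8]. Similar effects have been studied for chains coupled to a central mode [9].

Atoms in an optical cavity realize an infinite-range coupling of strength $U/L$. Sierant, Biedroń, Morigi and Zakrzewski found signatures of MBL in this model for $L\le20$ [10]. Chanda and Zakrzewski extended the evidence with tensor networks to $L\le100$ and a few hundred tunneling times [11]. To our knowledge, no lifetime bound has been proved for the model.

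The question here is how long the regime lasts at arbitrary $L$. The cavity acts on a given spin with a fluctuating field of size $L^{-1/2}$. A Duhamel estimate, the usual tool for such perturbations (see e.g. [12]), therefore stops at $t\sim\sqrt L$.

The golden rule suggests a much longer time. Two distant virtual hops are coupled with amplitude $U/(LW^2)$, and each has $L$ partners spread over a bandwidth $W$. This gives a rate $U^2/(LW^5)$. We turn this heuristic into a nonperturbative bound, which needs no assumption on the dynamics of the rest of the chain.

Section II introduces the model and the method. Section III proves the lifetime bounds for random fields. Section IV treats tilted and trapped lattices, and Sec. V lists what remains open.

## II. Model and methods

We study $H=H_s+H_c$, with

$$
H_s=\sum_{j=1}^{L-1}\big(S^x_jS^x_{j+1}+S^y_jS^y_{j+1}+VS^z_jS^z_{j+1}\big)+\sum_{j=1}^Lh_jS^z_j ,
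$$
$$
H_c=-\frac UL M^2,\qquad M=\sum_j(-1)^jS^z_j . \tag{1}
$$

Here $|V|\le1$, and the $h_j$ are independent and uniform in $[-W,W]$. For $V=1$ and $U=U_1$ this is the Hamiltonian of [11], up to a constant. In the Jordan–Wigner fermion language, $n_j=S^z_j+\frac12=f_j^\dagger f_j$.

We take $L$ even and work at half filling. The symbol $\operatorname{tr}$ denotes the normalized trace in that sector. We write $\|A\|_r=(\operatorname{tr}|A|^r)^{1/r}$, and $\|A\|$ for the operator norm. The letters $C,c$ denote positive absolute constants.

The imbalance is $\frac4L\sum_i\langle S^z_i(t)\rangle\langle S^z_i(0)\rangle$. Its average $\mathcal I(t)$ over initial Fock states and disorder satisfies

$$
1-\mathcal I(t)=\frac2L\sum_i\mathbb E\,\|n_i(t)-n_i\|_2^2 . \tag{2}
$$

The imbalance never exceeds one. A small value of (2) therefore implies memory for most samples and most initial states.

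We use one probabilistic fact. For real $|c_j|\le2$, Hoeffding's inequality for sampling without replacement [13] gives

$$
\Big\|\sum_jc_j\big(n_j-\tfrac12\big)\Big\|_r\le C\sqrt{rL},\qquad r\ge2. \tag{3}
$$

The same holds for the occupations of any orthonormal basis of orbitals.

The method has two steps. The first bounds the exact evolution by first-order perturbation theory. Bounds in terms of the integrated perturbation appear, in operator norm, in [14] and in work of Black, Drogin and Hernández on the Anderson model [15]. Here we measure the error in trace norm, where it is quadratic in the perturbation.

**Lemma 1.** *Let $K,G$ be Hermitian and $A(s)=\int_0^se^{iKu}Ge^{-iKu}du$. Then*

$$
\|e^{-i(K+G)t}-e^{-iKt}\|_2^2\le\sum_{k\ge0}2^k\,\|A(2^{-k}t)\|_2^2 .
$$

*Proof.* Put $Y(s)=e^{iKs}e^{-i(K+G)s}$ and $d(s)=\|Y(s)-e^{-iA(s)}\|_1$. Let a tilde denote conjugation by $e^{iKs}$. Then $Y(2s)=\tilde Y(s)Y(s)$ and $A(2s)=\tilde A(s)+A(s)$. The Trotter bound and the Cauchy–Schwarz inequality give

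$$
\|e^{-i\tilde A}e^{-iA}-e^{-i(\tilde A+A)}\|_1\le\tfrac12\|[\tilde A,A]\|_1\le\|A\|_2^2 .
$$

Hence $d(2s)\le2d(s)+\|A(s)\|_2^2$. Since $d(s)=O(s^2)$, iteration yields $d(t)\le\sum_{k\ge1}2^{k-1}\|A(2^{-k}t)\|_2^2$. Finally,

$$
\|Y(t)-1\|_2^2=2\operatorname{Re}\operatorname{tr}(1-Y(t))\le2\operatorname{tr}(1-\cos A(t))+2d(t)\le\|A(t)\|_2^2+2d(t).\qquad\square
$$

The second step averages over a single random field. It adapts spectral averaging [16] to the generator of the operator dynamics. It shows that an approximate integral of motion with commutator of size $g$ survives for a time of order $g^{-2}$, up to a logarithm.

**Lemma 2.** *Let $H$ be Hermitian, $n$ an orthogonal projection, and $H(z)=H+zn$. Let $P(z)$ be analytic near the disc $|z|\le w$, with $P^2=P$ and $P(z)^\dagger=P(\bar z)$. Put $R(z)=[H(z),P(z)]$, and assume that on the disc*

$$
\|P-n\|\le\varepsilon\le\tfrac1{100},\qquad\|R\|\le w,\qquad\|R\|_2\le g .
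$$

*Then, for all $t\ge0$,*

$$
\frac2w\int_{-w/4}^{w/4}\|e^{iH(x)t}ne^{-iH(x)t}-n\|_2^2\,dx\le8\varepsilon^2+C\,\frac{g^2t}{w}\ln(2+wt).
$$

*Proof.* We work in $|z|\le w/2$. Cauchy's estimate gives $\|P'\|\le1/(50w)$, so $Z=[P',P]$ obeys $\|Z\|\le1/(48w)$. Define Kato's transport [17] by $T'=ZT$ and $T(0)=1$. Then $T^{-1}PT=P(0)=:P_0$. Moreover $T$ is unitary for real $z$, and $\|T\|\|T^{-1}\|\le1.03$.

With $\hat H=T^{-1}H(z)T$ and $Q_0=1-P_0$, set

$$
K_+=P_0\hat HP_0,\qquad K_-=Q_0\hat HQ_0,\qquad B=P_0\hat HQ_0 .
$$

Since $B=-P_0T^{-1}RTQ_0$, we have $\|B\|_2\le1.03\,g$.

The derivative of $\hat H$ is $T^{-1}(n+[H(z),Z])T$. The operator $Z$ is off-diagonal with respect to $P$. Thus only the off-diagonal part of $H(z)$, which equals $[R,P]$, contributes to the diagonal blocks of the commutator. It follows that

$$
\|K_+'-P_0\|,\ \|K_-'\|\le1.03\,\big(\varepsilon+2\|[R,P]\|\,\|Z\|\big)<\tfrac14 .
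$$

Consider $\mathcal L(z)X=K_+X-XK_-$ on operators $X=P_0XQ_0$, with inner product $\langle X,X'\rangle=\operatorname{tr}X^\dagger X'$. It is Hermitian for real $z$, and $\|\mathcal L'-1\|\le\frac12$. Therefore $\operatorname{Im}\mathcal L(x+iy)\ge y/2$ for $y\ge0$. For $s>0$ the function

$$
f(z)=\big\langle B(\bar z),(\mathcal L(z)+i/s)^{-1}B(z)\big\rangle
$$

is then analytic on the upper half disc, with $|f|\le2.2\,g^2/y$.

The weight $\chi(z)=1-4z^2/w^2$ has modulus $4y/w$ on the semicircle $|z|=w/2$. Moving the contour to that semicircle gives

$$
\Big|\int_{-w/2}^{w/2}\chi f\,dx\Big|\le15g^2 .
$$

For real $x$, apply Lemma 1 with $K=K_++K_-$ and $G=B+B^\dagger$. Because $|\int_0^se^{i\omega u}du|^2\le5/(\omega^2+s^{-2})$,

$$
\|A(s)\|_2^2=2\Big\|\int_0^se^{iu\mathcal L}B\,du\Big\|_2^2\le-10\,s\operatorname{Im}f(x).
$$

On $|x|\le w/4$ we have $\chi\ge3/4$. The mean of $\|A(s)\|_2^2$ over this interval is thus at most $400g^2s/w$. It is also at most $g^2s^2$. Lemma 1 now bounds the mean of $\|Y(t)-1\|_2^2$ by

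$$
g^2t\sum_{k\ge0}\min\{400/w,\,2^{-k}t\}\le C\,\frac{g^2t}{w}\ln(2+wt).
$$

As $K$ commutes with $P_0$, the change of $P(x)$ in time $t$ has 2-norm $\|[P_0,Y-1]\|_2\le\|Y-1\|_2$. Replacing $P(x)$ by $n$ adds at most $2\varepsilon$ to this norm. $\square$

Adding $xn_i$ to $H$ shifts $h_i$ by $x$. For $|x|\le w/4$ this changes the law of the disorder by less than $w/W$ in total variation. Suppose that for each $i$ the hypotheses of Lemma 2 hold with $n=n_i$, except with probability $p$. Since $\|n_i(t)-n_i\|_2\le1$, Eq. (2) gives

$$
1-\mathcal I(t)\le C\Big(p+\frac wW+\varepsilon^2+\frac{g^2t}w\ln(2+wt)\Big). \tag{4}
$$

We construct $P$ on the segment $\Lambda=[i-\ell,i+\ell]\cap[1,L]$. Let $H_\Lambda$ be the part of $H_s$ inside $\Lambda$, and let $H_\partial$ contain the at most two bonds leaving it. We write $M=M_\Lambda+M_{\rm out}$.

Let $K$ be Hermitian on $\Lambda$ and commute with a projection $\tau$. Suppose that its spectra on the range and on the kernel of $\tau$ are at distance at least $\delta$. Let $\Gamma$ be the boundary of the union of the discs of radius $\delta/2$ around the first spectrum. Its length is at most $2\pi4^\ell\delta$. For $\|X\|\le\delta/4$ define

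$$
\Pi[X]=\frac1{2\pi i}\oint_\Gamma(\zeta-K-X)^{-1}d\zeta . \tag{5}
$$

The resolvent in (5) has norm at most $4/\delta$. The operator $\Pi[X]$ is an idempotent, is analytic in $X$ and commutes with $K+X$. It satisfies $\Pi[X]^\dagger=\Pi[X^\dagger]$ and $\Pi[0]=\tau$.

## III. The disordered case

Our main result holds without further assumptions. It includes the Heisenberg point $V=1$ simulated in [11].

**Theorem 1.** *For every $0<\eta\le1$ there is $W_0$ such that the following holds. For $W\ge W_0$, $|V|\le1$, $|U|\le\sqrt W$, every even $L$ and every $t\ge0$,*

$$
1-\mathcal I(t)\le W^{-\eta/15}+\Big(\frac{U^2}{L\,W^{5-\eta}}+e^{-\frac{\eta}{20}\ln^2W}\Big)\,t . \tag{6}
$$

The second rate in (6) is a short-range effect of the type known from [6,7]. The new content is the cavity rate, and the fact that the bound holds for all $L$.

*Proof.* Throughout, $W$ is large depending on $\eta$. Set

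$$
\theta=\frac\eta6,\qquad\delta=W^{1-\theta},\qquad\ell=\Big\lfloor\frac{\theta\ln W}{2\ln9}\Big\rfloor,\qquad w=\frac{\delta}{16}.
$$

*Construction of $P$.* Use (5) with $K=\sum_{j\in\Lambda}h_jS^z_j$ and $\tau=n=n_i$. The relevant energy differences are $h_i+\sum_{j\ne i}a_jh_j$ with $a_j\in\{0,\pm1\}$. All of them have modulus at least $\delta$, except with probability $p\le9^\ell\delta/W\le W^{-\theta/2}$.

Let $X_0=H_\Lambda-K$, so that $\|X_0\|\le2\ell$. For each eigenvalue $m$ of $M_{\rm out}$ put

$$
D(z,m)=zn-\frac UL\big(M_\Lambda^2+2mM_\Lambda\big).
$$

For $|z|\le w$ we have $\|D\|\le w+|U|(\ell+1)\le\delta/8$. We define

$$
P(z)=\Pi[X_0+D(z,M_{\rm out})].
$$

The dressed occupation thus follows the cavity field produced by the rest of the chain.

For $D$ diagonal in the Fock basis, $\Pi[D]=n$. The resolvent identity then gives

$$
\Pi[X_0+D]-n=\frac1{2\pi i}\oint_\Gamma(\zeta-K-X_0-D)^{-1}X_0(\zeta-K-D)^{-1}d\zeta .
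$$

Hence we may take $\varepsilon=C4^\ell\ell/\delta$. Subtracting two such formulas gives, for diagonal $D$ and $D'$,

$$
\|\Pi[X_0+D]-\Pi[X_0+D']\|\le C4^\ell\ell\,\|D-D'\|/\delta^2 .
$$

Write $P_m=\Pi[X_0+D(z,m)]$, $P_*=\Pi[X_0+zn]$ and $\kappa=C4^\ell\ell^3|U|/\delta^2$. Then

$$
\|P_{m+2}-P_m\|\le\frac\kappa L,\qquad\|P_m-P_*\|\le\frac{\kappa(1+|m|)}L . \tag{7}
$$

By construction, the only terms of $H(z)$ that fail to commute with $P$ are $H_\partial$ and the hopping outside $\Lambda$.

*Hopping outside $\Lambda$.* This hopping equals $J_++J_-$, where $J_\pm$ changes $M_{\rm out}$ by $\pm2$. On the eigenspace $M_{\rm out}=m$ we have $[J_\pm,P]=J_\pm(P_m-P_{m\pm2})$.

Clearly $\|J_\pm\|\le L/2$. Different hops take a Fock state to orthogonal states, so $\|J_\pm\|_2\le\sqrt L/2$. By (7), this part of $R$ has operator norm at most $\kappa$ and 2-norm at most $\kappa/\sqrt L$.

*Boundary bonds.* By (7) and (3), $[H_\partial,P-P_*]$ has operator norm at most $C\kappa$ and 2-norm at most $C\kappa/\sqrt L$.

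To bound $[H_\partial,P_*]$, multiply each bond $b$ of $X_0$ by a complex number $\lambda_b$ with $|\lambda_b|\le\delta/(32\ell)$. Then $P_*$ is analytic in these numbers, with norm at most $4^{\ell+1}$.

If some $\lambda_b$ vanishes, the segment splits into two uncoupled parts. An eigenvalue of $K+X_0+zn$ is then a sum of eigenvalues of the two parts. Whether it lies inside $\Gamma$ depends only on the part containing $i$. So $P_*$ acts trivially on the other part.

There are $\ell$ bonds between $i$ and each boundary bond. Hence all Taylor monomials of degree below $\ell$ commute with $H_\partial$. Setting all $\lambda_b$ equal and using the Schwarz lemma, we obtain at $\lambda_b=1$

$$
\|[H_\partial,P_*]\|\le g_0:=C(128\,\ell/\delta)^\ell .
$$

*Conclusion.* Lemma 2 applies with $g=C\kappa/\sqrt L+g_0$, since $\|R\|\le C\kappa+g_0\le w$. Our choice of $\ell$ gives $16^\ell\le W^{0.64\theta}$ and $g_0^2\le e^{-\frac\eta{16}\ln^2W}$. Therefore

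$$
\frac{g^2}{w}\le\frac{U^2}{L\,W^{5-5.7\theta}}+e^{-\frac\eta{16}\ln^2W}.
$$

For $t\le e^{\ln^2W}$ the logarithm in (4) is $O(\ln^2W)$, and (6) follows. For larger $t$ the right side of (6) exceeds 2, so there is nothing to prove. $\square$

We next fix $W$ and $U$ and let $L$ grow. Consider first the case $V=0$, studied numerically in [10], where the cavity is the only interaction.

**Theorem 2.** *Let $V=0$. There is $W_0$ such that, for $W\ge W_0$ and any $U$,*

$$
1-\mathcal I(t)\le CW^{-1/3}+CU^2\,\frac{t\ln^2L}{L}+o(1)
$$

*as $L\to\infty$, uniformly in $0\le t\le L$.*

For $V\ne0$, a bound at fixed $W$ requires some input on the short-range chain, whose localization is unproved. We say that $H_s$ *has l-bits with parameters* $(\xi,\varepsilon,p)$ if the following holds for all large $\ell$ and all $L,i$. Except with probability $p$, there is an orthogonal projection $\tau$ on $\Lambda$ with

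$$
[H_\Lambda,\tau]=0,\qquad\|\tau-n_i\|\le\varepsilon,\qquad\|[H_\partial,\tau]\|\le e^{-\ell/\xi}. \tag{8}
$$

Properties of this kind are derived for related chains, under a level-statistics assumption, in [4,5]. Here (8) is a hypothesis.

**Theorem 3.** *There are absolute constants $C,\xi_0$ such that the following holds. If $H_s$ has l-bits with $\xi\le\xi_0$ and $\varepsilon\le1/200$, then for any $U$*

$$
\limsup_{L\to\infty}\ \sup_{0\le t\le L^{1-C\xi}}\big(1-\mathcal I(t)\big)\le C(p+\varepsilon^2).
$$

*A step common to both proofs.* Let $\ell=O(\ln L)$ and $L^{-1/4}\le w\le1$. Suppose that, except with probability $p$, there is a family $P(z)$ as in Lemma 2 which acts on $\Lambda$, commutes with $H_\Lambda+zn_i$, and obeys

$$
\|P-n_i\|\le\varepsilon\le\tfrac1{100},\qquad\|[H_\partial,P]\|\le1/L,\qquad\|[M_\Lambda,P]\|\le b\le C\ell .
$$

In the cross term $2M_{\rm out}M_\Lambda$ of $M^2$, replace $M_{\rm out}$ by $\bar M=M_{\rm out}\mathbf 1(|M_{\rm out}|\le L^{2/3})$. By (3), this changes $H$ in 2-norm by less than any power of $1/L$. By Duhamel's formula it changes $\mathcal I(t)$ by $o(1)$ for $t\le L$.

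For the modified Hamiltonian,

$$
R=[H_\partial,P]-\frac UL\Big(\{M_\Lambda,[M_\Lambda,P]\}+2\bar M[M_\Lambda,P]\Big).
$$

For large $L$ this gives $\|R\|\le w$ and $\|R\|_2\le1/L+C|U|b/\sqrt L$. Equation (4) becomes

$$
1-\mathcal I(t)\le C\Big(p+\frac wW+\varepsilon^2+\frac{U^2b^2\,t\ln L}{wL}\Big)+o(1),\qquad t\le L. \tag{9}
$$

*Proof of Theorem 2.* Let $\ell=\lceil\ln L\rceil$ and $\delta=1/\ell$. Let $\psi_\alpha,E_\alpha$ be the eigenvectors and eigenvalues of the one-particle Hamiltonian $\mathsf h$ on $\Lambda$, and put $q_j=\sum_\alpha|\psi_\alpha(i)\psi_\alpha(j)|$. The fractional moment method at exponent $1/2$ gives, for large $W$ and uniformly in $\Lambda$ [18],

$$
\mathbb E\,q_j\le(C/\sqrt W)^{|i-j|},\qquad j\neq i .
$$

Except with probability $CW^{-1/3}+o(1)$, the following three properties hold.

(a) $\sum_{j\ne i}q_j\le W^{-1/6}$.

(b) $q_e\le L^{-2}$ at the ends $e=i\pm\ell$ of $\Lambda$, when they exist.

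(c) Every $E_\alpha$ with $\psi_\alpha(i)^2\ge\frac12$ is at distance at least $\delta$ from the other eigenvalues.

Properties (a) and (b) follow from Markov's inequality. For (c), note that the $E_\alpha$ interlace the at most $2\ell$ eigenvalues of $\mathsf h$ with site $i$ deleted, which do not depend on $h_i$. A violation puts $E_\alpha$ within $\delta$ of one of them. Since $\partial E_\alpha/\partial h_i=\psi_\alpha(i)^2\ge\frac12$, this has probability at most $4\ell\delta/W=4/W$.

By (a),

$$
\sum_\alpha\psi_\alpha(i)^2\big(1-\psi_\alpha(i)^2\big)\le\sum_{j\ne i}q_j^2\le W^{-1/3}.
$$

Some $\alpha$ therefore has $\psi_\alpha(i)^2\ge1-W^{-1/3}$. Let $w=\delta W^{-1/6}$. Let $\mathsf p(z)$ be the rank-one spectral projection of $\mathsf h+z|i\rangle\langle i|$ for the circle $|\zeta-E_\alpha|=\delta/2$. With $r=(\zeta-\mathsf h)^{-1}$, the perturbed resolvent is

$$
r+\frac{z\,r|i\rangle\langle i|r}{1-z\,r_{ii}} .
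$$

On the circle, $\|r\|\le2/\delta$ and $|r_{ie}|\le2q_e/\delta$. Thus, for $|z|\le w$, the matrix $\mathsf p(z)-|i\rangle\langle i|$ has unnormalized trace norm at most $CW^{-1/6}$. The row and the column $e$ of $\mathsf p(z)$ have norm at most $Cq_e$.

Take $P=\sum_{jk}\mathsf p_{jk}f_j^\dagger f_k$, which is idempotent because $\mathsf p$ has rank one. The norm of a fermion bilinear is at most the unnormalized trace norm of its matrix. Hence $\varepsilon,b\le CW^{-1/6}$ and $\|[H_\partial,P]\|\le CL^{-2}$. Equation (9) gives the claim. $\square$

*Proof of Theorem 3.* Let $\ell=\lceil a\xi\ln L\rceil$, with an absolute constant $a$ fixed below. Put $\delta=32^{-\ell}$ and $w=256^{-\ell}$. Call a sample good if (8) holds.

We first show that a good sample rarely has the two spectra of $H_\Lambda$, on the range and on the kernel of $\tau$, closer than $\delta$. Let $E_\alpha(x)$ be the analytic eigenvalue branches of $H_\Lambda$ as functions of $x=h_i$, and let $\omega_{\alpha\beta}=E_\alpha-E_\beta$.

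At a good sample with such a small gap, the Hellmann–Feynman formula and (8) give a pair with $|\omega_{\alpha\beta}|<\delta$ and $\omega'_{\alpha\beta}\ge1-2\varepsilon\ge\frac12$. The set of these $x$ therefore has length at most

$$
2\sum_{\alpha\beta}\int|\omega'_{\alpha\beta}|\,\mathbf 1(|\omega_{\alpha\beta}|<\delta)\,dx=2\int_{-\delta}^{\delta}N(\nu)\,d\nu .
$$

Here $N(\nu)$ counts the solutions $(\alpha,\beta,x)$ of $\omega_{\alpha\beta}(x)=\nu$. These are zeros of $\det(H_\Lambda\otimes1-1\otimes H_\Lambda-\nu)$, a polynomial in $x$ of degree at most $4^{2\ell+1}$. It vanishes identically for only finitely many $\nu$. A small gap thus has probability at most $C2^{-\ell}/W=o(1)$.

For the remaining good samples, set $P(z)=\Pi[zn_i]$, using (5) with $K=H_\Lambda$. For $|z|\le2w$,

$$
\|P(z)-\tau\|\le C4^\ell w/\delta=o(1).
$$

By Markov's inequality, except with probability $2p+o(1)$, the sample with $h_i$ shifted by $x$ is good for at least half of the $x\in[-w,w]$. For such $x$, its projection $\tau$ commutes with the spectral projection $P(x)$ and lies at distance less than one from it. The two therefore coincide.

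The analytic function $[H_\partial,P(z)]$ is thus bounded by $4$ on $|z|\le2w$, and by $e^{-\ell/\xi}$ on half of $[-w,w]$. The two-constants theorem [19] bounds it by $4e^{-c\ell/\xi}$ on $|z|\le w$, with $c$ absolute. Choosing $a=2/c$ makes this less than $1/L$.

Finally, $w\ge L^{-6a\xi}/256\ge L^{-1/4}$ for small $\xi_0$ and large $L$. The time-dependent term in (9) tends to zero for $t\le L^{1-7a\xi}$. $\square$

The golden-rule rate is not an artifact of the method. Let $N_\alpha$ now denote the occupations of the one-particle eigenstates $\psi_\alpha$ of the whole chain. For $V=U=0$ they are exactly conserved.

**Theorem 4.** *Let $V=0$, $W\ge1$ and $|h_j|\le W$. Let $\mathcal A$ be any set of at least $L/2$ orbitals, each with weight at least $0.9$ on some site. Then*

$$
\frac1{|\mathcal A|}\sum_{\alpha\in\mathcal A}\|N_\alpha(t)-N_\alpha\|_2^2\ge c\,\frac{U^2t}{LW^5}
\qquad\text{for}\quad1\le t\le c\Big(\frac{L}{(1+U^2)W^5}\Big)^{1/3}.
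$$

Property (a), applied to the whole chain, shows that such sets exist with high probability at large $W$.

*Proof.* Let $M_s$ denote $M$ evolved with $H_s$ alone, and let $B_s=[M_s,N_\alpha]$. Then $\|B_s\|\le2$ and $\|[M,B_s]\|\le4$. The operators $M_s$ and $i[M,M_s]$ are bilinears with traceless matrices of norm at most 2. By (3), their 4-norms are at most $C\sqrt L$.

Hölder's inequality gives $\|[M^2,\{M_s,B_s\}]\|_2\le CL$. Two applications of Duhamel's formula then yield

$$
\|N_\alpha(t)-N_\alpha-i[A,N_\alpha]\|_2\le C\frac{U^2t^2}L,\qquad A=-\frac UL\int_0^tM_s^2\,ds. \tag{10}
$$

Let $\mathsf m=\operatorname{diag}((-1)^j)$, and let $\mu$ be its off-diagonal part in the orbital basis. Then $\|\mu\|\le2$, and the columns of $\mu$ have norm at most one.

In $\|[A,N_\alpha]\|_2^2$, keep only the transitions that empty $\alpha,\beta$ and fill $\gamma,\sigma$, with four distinct labels. Each is allowed in at least $1/16$ of the orbital Fock states. Therefore

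$$
\|[A,N_\alpha]\|_2^2\ge\frac{U^2}{8L^2}\sum_{\beta\gamma\sigma}{}'\,(\mu_{\gamma\alpha}\mu_{\sigma\beta}-\mu_{\sigma\alpha}\mu_{\gamma\beta})^2\,F(E_\gamma+E_\sigma-E_\alpha-E_\beta),
$$

where $F(\Omega)=|\int_0^te^{i\Omega s}ds|^2$.

Lifting the restriction to distinct labels adds at most $4t^2$ to the sum. The cross term of the square is a double time integral of a matrix element of four factors $\mu$, separated by unitaries. Its modulus is at most $32t^2$.

Sum the two remaining terms over $\alpha\in\mathcal A$ and keep only $\sigma\in\mathcal A$. The result is at least $2\iint F(\omega-\omega')\,d\nu(\omega)\,d\nu(\omega')$, where $\nu$ puts mass $\mu_{\gamma\alpha}^2$ at $E_\gamma-E_\alpha$ for every $\alpha\in\mathcal A$ and every $\gamma$.

The support of $\nu$ lies in $[-4W,4W]$, which is covered by at most $9Wt$ intervals of length $1/t$. Also $F(\Omega)\ge t^2/2$ for $|\Omega|\le1/t$. By Cauchy–Schwarz, the double integral is at least $t\,\nu(\mathbb R)^2/(18W)$.

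The hopping matrix $\mathsf j$ anticommutes with $\mathsf m$. For $\alpha\in\mathcal A$ this gives

$$
\|[\mathsf h,\mathsf m]\psi_\alpha\|=2\|\mathsf j\psi_\alpha\|\ge\sqrt{0.9}-2\sqrt{0.1}>0.3 .
$$

Hence $\nu(\mathbb R)\ge(4W)^{-2}\sum_{\alpha\in\mathcal A}\|[\mathsf h,\mathsf m]\psi_\alpha\|^2\ge cL/W^2$. Together with (10), the average in the theorem is at least

$$
c\,\frac{U^2t}{LW^5}-C\,\frac{U^2t^2}{L^2}-C\,\frac{U^4t^4}{L^2}.
$$

The first term dominates in the stated time window. $\square$

## IV. Disorder-free models

For a tilt $h_j=Fj$ or a harmonic trap there is no random field to average over. A standard Duhamel argument still gives a weaker comparison, valid for any potential. Let $\mathcal I_U^{\mathcal S}(t)$ be the imbalance averaged over a set $\mathcal S$ containing a fraction $\phi$ of the Fock states.

**Proposition 5.** *For arbitrary real $h_j$ and $|V|\le1$,*

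$$
|\mathcal I^{\mathcal S}_U(t)-\mathcal I^{\mathcal S}_0(t)|\le C|U|\,(t+t^2)\sqrt{\frac{2+\ln(1/\phi)}{L}} .
$$

*Proof.* Let $n_i^0(s)$ evolve with $H_s$. The Lieb–Robinson bound, whose velocity is independent of on-site terms [20], gives $\|[M,n_i^0(s)]\|\le C(1+s)$. By Duhamel's formula and (3),

$$
\|n_i(t)-n_i^0(t)\|_r\le C|U|(t+t^2)\sqrt{r/L}.
$$

By Hölder's inequality, averaging over $\mathcal S$ costs a factor $\phi^{-1/r}$. Take $r=2+\ln(1/\phi)$. $\square$

The zero-dipole ensemble used in [11] has $\phi\ge L^{-2}$, since it is the largest of at most $L^2$ dipole sectors. For this ensemble, any memory of the tilted chain carries over to the cavity for $t\ll(L/\ln L)^{1/4}$.

## V. Discussion

Theorem 1 replaces the numerical evidence for an MBL regime in a cavity by a bound valid for every system size. The cavity-limited lifetime in this bound grows linearly with $L$. At fixed disorder, Theorems 2 and 3 reach nearly linear times. Theorem 4 shows, for $V=0$, that both $L^{-1}$ and $W^{-5}$ are the correct powers in the relaxation rate of the dressed occupations.

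Proposition 5 also applies to random fields. For initial ensembles with $\ln(1/\phi)=o(L)$, the imbalance in any fixed time window becomes independent of $U$ as $L\to\infty$. The $U$ dependence of crossovers extracted from such windows, as in [11], is therefore a finite-size effect.

Several questions remain open:

- We have not evaluated $W_0$, and do not claim that it reaches the value $W\approx10$ seen numerically.
- Theorem 3 depends on the hypothesis (8).
- Theorem 4 covers only times up to order $L^{1/3}$. Resonance arguments [8] suggest that the memory is actually lost at $t\sim LW^5/U^2$, but we have not proved this.
- Nothing here decides whether an MBL phase survives when $t\to\infty$ is taken before $L\to\infty$.
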